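\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[cor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gln}{\GL_n(\R)}
\newcommand{\On}{\OO_n(\R)}
\newcommand{\Gr}{\mathbb{G}_{n,k}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[A fixed point proof for random and mean exponents]
{A fixed point proof of the inequality between random and mean Lyapunov
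exponents for $\gln$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armentano, Chinta, Sahi and Shub bounded the mean Lyapunov exponents of an
orthogonally invariant measure on $\gln$ from below by its random exponents,
using the coarea formula, spherical functions and Jack polynomials. We deduce
their theorem from Brouwer's fixed point theorem and the Cauchy--Binet formula.
A second, independent argument recovers their explicit constant
$1/\binom nk$, again without spherical functions or Jack polynomials.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper gives a short proof of an inequality between two kinds of exponents
attached to a probability measure $\mu$ on invertible $n\times n$ matrices.
Write $x^+=\max\{x,0\}$, and assume that
\begin{equation}\label{eq:int}
\int\bigl(\log^+\|A\|+\log^+\|A^{-1}\|\bigr)\,d\mu(A)<\infty .
\end{equation}
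Let $A_1,A_2,\ldots$ be independent with law $\mu$. The \emph{random Lyapunov
exponents} $r_1\geq\cdots\geq r_n$ of Oseledets' theorem are characterized by
the almost sure limits
\begin{equation}\label{eq:def}
\sum_{i=1}^k r_i=\lim_{m\to\infty}\frac1m\log\|\Lambda^k(A_m\cdots A_1)\|,
\qquad 1\leq k\leq n,
\end{equation}
where $\Lambda^k$ is the $k$th exterior power; see \cite{Ru}. The \emph{mean
exponents} are the $\mu$-averages of $\log|\lambda_i(A)|$, the eigenvalues
$\lambda_i(A)$ being listed with multiplicity by decreasing modulus. We call
$\mu$ \emph{orthogonally} (or \emph{unitarily}) \emph{invariant} if it is
preserved by $A\mapsto UA$ for every orthogonal (or unitary) matrix $U$.

Over $\C$ the two kinds of exponents were compared by Dedieu and Shub.

\begin{thm*}[{\cite[Theorem 1]{DS}}]
A unitarily invariant probability measure $\mu$ on $\GL_n(\C)$ with
property \eqref{eq:int} satisfies
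$\int\sum_{i\leq k}\log|\lambda_i(A)|\,d\mu(A)\geq\sum_{i\leq k}r_i$
for all $k$.
\end{thm*}

The problem of finding a real analogue was raised in \cite{BPSW,DS}.
Armentano, Chinta, Sahi and Shub solved it in the following form, which is the
result we reprove.

\begin{thm}[{\cite[Theorem 1]{ACSS}}]\label{thm:main}
For each $n$ there is a constant $c_n>0$ such that every orthogonally invariant
probability measure $\mu$ on $\gln$ with property \eqref{eq:int} satisfies
$$
\int_{\gln}\left(\sum_{i=1}^k\log|\lambda_i(A)|\right)^{+}d\mu(A)
\geq c_n\left(\sum_{i=1}^k r_i\right)^{+},\qquad 1\leq k\leq n .
$$
\end{thm}

A matrix of determinant one has $|\lambda_1\cdots\lambda_k|\geq1$. As in
\cite{ACSS}, this gives:

\begin{cor}
If $\mu$ is also carried by $\SL_n(\R)$, the inequality holds without the
positive part on the left.\qed
\end{cor}

Before \cite{ACSS}, dimension two had been treated in \cite{DS} and by Avila
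and Bochi \cite{AB}, and the case $k=1$ on $\SL_n(\R)$, $n>2$, by Rivin
\cite{R}. For a given $k$, the proof in \cite{ACSS} yields the constant
$1/\binom nk$. The constant $1$ is conjectured, and we do not obtain it. See
Paik \cite{P1,P2} for a survey and for an asymptotic result when $k=1$.

\subsection{Motivation}
Positivity of exponents is usually much easier to establish for random
compositions of maps than for the iterates of one map. Theorem \ref{thm:main}
is a linear model for passing from the first to the second within a family; see
\cite{BPSW}. It is therefore useful to know how little structure the theorem
requires.

The proof in \cite{ACSS} uses a good deal. Following \cite{DS}, it applies the
coarea formula twice on the manifold of pairs $(U,g)$, where $U$ is orthogonal
and $g$ is a $k$-plane fixed by $UA$. The resulting Jacobian is expanded in
characters of $\GL_k\times\GL_{n-k}$. The averages of these characters are
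identified with Jack polynomials through the Cartan--Helgason theorem, and the
positivity theorem of Knop and Sahi \cite{KS} finishes the argument. Our proof
of Theorem \ref{thm:main} uses none of these steps.

\subsection{Outline of paper}
The whole proof is in Sections \ref{sec:main} and \ref{sec:fixed}. The
integrand in Theorem \ref{thm:main} is nonnegative, so it is enough to bound
the eigenvalues of $UA$ for a definite proportion of the orthogonal matrices
$U$. Section \ref{sec:main} makes this reduction. In Section \ref{sec:fixed} we
take $A$ diagonal with decreasing positive entries, and $U$ close to
$$
J=\begin{pmatrix}\Id_k&0\\0&-\Id_{n-k}\end{pmatrix}.
$$
Brouwer's theorem gives a $k$-plane fixed by $UA$ near the span of the first
$k$ coordinate vectors, and $A$ expands every such plane at least as much as it
expands an average plane.

The idea of keeping only a small neighborhood of a well chosen orthogonal
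matrix is Rivin's \cite{R}. He treats matrices far from the identity with
Gershgorin discs, and matrices near the identity by perturbing a simple
eigenvalue. In the second case, for odd $n$, his base point is our $J$ with
$k=1$. What we add is the fixed point argument, which handles all $A$ and all
$k$ with no division into cases.

Section \ref{sec:explicit} is not needed for Theorem \ref{thm:main}. The
constant from Section \ref{sec:fixed} is the measure of a small open set, so we
show separately that $1/\binom nk$ can also be reached by elementary means.
There we do follow the change of variables of \cite{DS,ACSS}, but replace the
theory of spherical and Jack polynomials by the few lines of
Lemma~\ref{lem:pos}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $k$ and put $N=\binom nk$. Let $\Gr$ be the space of $k$-planes through the
origin of $\R^n$, and let $dU$ and $dg$ be the invariant probability measures
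on $\On$ and $\Gr$. Write $\delta(A,g)$ for the factor by which $A$ multiplies
$k$-dimensional volume in $g$, and set
$$
\rho_k(A)=|\lambda_1(A)\cdots\lambda_k(A)|,\qquad
L(A)=\int_{\Gr}\log\delta(A,g)\,dg .
$$
The determinant of a matrix on an invariant $k$-plane is a product of $k$ of
its eigenvalues. Hence, for $U\in\On$,
\begin{equation}\label{eq:inv}
UAg=g\quad\Longrightarrow\quad \rho_k(UA)\geq\delta(UA,g)=\delta(A,g).
\end{equation}

Theorem \ref{thm:main} will follow from a statement about one matrix.

\begin{thm}\label{thm:one}
There is a constant $c_{n,k}>0$ such that, for every $A\in\gln$, the set
$$
\{U\in\On:\ \log\rho_k(UA)\geq L(A)\}
$$
has Haar measure at least $c_{n,k}$.
\end{thm}

We also need a classical formula (compare \cite{N,DS}), whose proof we recall.

\begin{lem}\label{lem:formula}
Under the hypotheses of Theorem \ref{thm:main},
$\sum_{i\leq k}r_i=\int L\,d\mu$.
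\end{lem}

\begin{proof}
By invariance we may take $A_j=U_jB_j$, with $U_j$ Haar distributed, $B_j$ of
law $\mu$, and all these matrices independent. Fix a plane $w_0$ and put
$w_j=U_jB_jw_{j-1}$. Given all the $B_i$ and $U_1,\ldots,U_{j-1}$, the plane
$w_j$ has law $dg$. So the terms with $j\geq2$ in
$$
\log\delta(A_m\cdots A_1,w_0)=\sum_{j=1}^m\log\delta(B_j,w_{j-1})
$$
are independent and identically distributed. They are integrable by
\eqref{eq:int}, with mean $\int L\,d\mu$, so the sum divided by $m$ tends
almost surely to this mean. As $w_0$ runs over the $N$ coordinate planes, the
numbers $\delta(A_m\cdots A_1,w_0)$ are the lengths of the columns of
$\Lambda^k(A_m\cdots A_1)$. Now apply \eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariance of $\mu$, Theorem \ref{thm:one} and Lemma \ref{lem:formula}
give, in turn,
\begin{equation}\label{eq:end}
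\int\log^+\rho_k\,d\mu=\iint\log^+\rho_k(UA)\,dU\,d\mu(A)
\geq c_{n,k}\int L^+d\mu\geq c_{n,k}\Bigl(\sum_{i=1}^kr_i\Bigr)^+ .
\end{equation}
Take $c_n=\min_kc_{n,k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:fixed}

If $k=n$, then $\log\rho_k(UA)=\log|\det A|=L(A)$ for all $U$, so let $k<n$.
If $A=VDW$ is a singular value decomposition, then $L(A)=L(D)$ and $UA$ is
conjugate to $(WUV)D$. Since $U\mapsto WUV$ preserves Haar measure, we may
assume
$$
A=\diag(a_1,\ldots,a_n),\qquad a_1\geq\cdots\geq a_n>0 .
$$
For an $(n-k)\times k$ matrix $X=(x_{ij})$, let
$g_X=\{(v,Xv):v\in\R^k\}$ be its graph. Thus $g_0$ is spanned by the first $k$
coordinate vectors.

\subsection{Planes near $g_0$}
For a $k$-element set $S\subset\{1,\ldots,n\}$ put $a_S=\prod_{i\in S}a_i$. The
largest of these products is $a_T$, where $T=\{1,\ldots,k\}$. Let $p_S(g)$ be
the minor with rows $S$ of an $n\times k$ matrix whose columns are an
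orthonormal basis of $g$; its square depends only on $g$. The Cauchy--Binet
formula gives $\sum_Sp_S(g)^2=1$ and
\begin{equation}\label{eq:CB}
\delta(A,g)^2=\sum_Sa_S^2\,p_S(g)^2
=a_T^2-\sum_{S\neq T}(a_T^2-a_S^2)\,p_S(g)^2 .
\end{equation}
Permuting coordinates shows that the $N$ integrals $\int p_S^2\,dg$ are equal,
so each is $1/N$.

For $S\neq T$ we have $p_S(g_0)=0$. Hence there is $\varepsilon>0$, depending
only on $n$ and $k$, such that $p_S(g_X)^2\leq1/N$ for all $S\neq T$ and all
$X$ in the cube
$$
C=\{X:\ |x_{ij}|\leq\varepsilon\text{ for all }i,j\}.
$$
At such a plane, each term subtracted in \eqref{eq:CB} is at most its average
over $\Gr$. With Jensen's inequality, this gives
\begin{equation}\label{eq:good}
\delta(A,g_X)^2\geq\int_{\Gr}\delta(A,g)^2\,dg\geq e^{2L(A)}
\qquad\text{for all }X\in C.
\end{equation}

\subsection{A fixed plane near $g_0$}
In block notation, $U\in\On$ sends $g_Y$ to $g_{U\cdot Y}$, where
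$$
U\cdot Y=(U_{21}+U_{22}Y)(U_{11}+U_{12}Y)^{-1},
$$
whenever the inverse exists. For $U=J$ it always exists, and $J\cdot Y=-Y$.
Since $C$ is a compact neighborhood of $0$, there is an open neighborhood
$\Omega$ of $J$ in $\On$ such that, for each $U\in\Omega$,
$$
E_U(Y)=U\cdot Y+Y
$$
defines a continuous map $C\to C$. The set $\Omega$ depends only on $n$ and
$k$.

The matrix $A$ sends $g_X$ to $g_{PX}$, where the linear map $P$ multiplies the
entry $x_{ij}$ by $a_{k+i}/a_j\in(0,1]$. Thus $P$ and $(\Id+P)^{-1}$ both map
$C$ into itself. For $U\in\Omega$, Brouwer's theorem applied to the continuous
map
$$
(\Id+P)^{-1}\circ E_U\circ P:\ C\longrightarrow C
$$
gives $X\in C$ with
$$
X+PX=E_U(PX)=U\cdot(PX)+PX .
$$
So $X=U\cdot(PX)$, which says that $UAg_X=g_X$. By \eqref{eq:inv} and
\eqref{eq:good}, $\log\rho_k(UA)\geq L(A)$ for all $U\in\Omega$. This proves
Theorem \ref{thm:one}, with $c_{n,k}$ the Haar measure of $\Omega$, and
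completes the proof of Theorem \ref{thm:main}.\qed

\section{The explicit constant}\label{sec:explicit}

The next inequality, also due to \cite{ACSS}, can be used in \eqref{eq:end} in
place of Theorem \ref{thm:one}, because its right side is at least $L(A)^+/N$.
It gives Theorem \ref{thm:main} with the constant $1/\binom nk$.

\begin{thm}\label{thm:explicit}
For every $A\in\gln$,
$$
\int_{\On}\log^+\rho_k(UA)\,dU\geq\frac1N\int_{\Gr}\log^+\delta(A,g)\,dg .
$$
\end{thm}

For $k=n$ the two sides are equal, so let $k<n$.

\subsection{An average of determinants}
Let $H=\OO_k(\R)\times\OO_{n-k}(\R)$ be the stabilizer of $g_0$ in $\On$, with
Haar probability measure $dh$. Invertible block upper triangular matrices act
on $(n-k)\times k$ matrices by
$$
\tau(R)X=R_2XR_1^{-1},\qquad R=\begin{pmatrix}R_1&*\\0&R_2\end{pmatrix}.
$$
Note that if $X$ is the lower left block of an $n\times n$ matrix $Z$, then
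$\tau(R)X$ is the lower left block of $RZR^{-1}$.

\begin{lem}\label{lem:pos}
For every such $R$, we have $\int_H\det(\Id-\tau(hR))\,dh\geq1$.
\end{lem}

\begin{proof}
By polar decomposition and the invariance of $dh$, we may take $R_1$ and $R_2$
symmetric and positive definite. For the inner product $\tr(X^tY)$, the
operator $\tau(R)$ is then symmetric and positive definite, and each $\tau(h)$
is orthogonal. Since $\tau(J)=-\Id$, substituting $Jh$ for $h$ turns the
integral into
$$
\int_H\det\bigl(\Id+\tau(h)\tau(R)\bigr)\,dh
=1+\sum_{j\geq1}\tr\bigl(Q_j\,\Lambda^j\tau(R)\bigr),
\qquad Q_j=\int_H\Lambda^j\tau(h)\,dh .
$$
As in the proof of Molien's formula, the group average $Q_j$ is the orthogonal
projection onto the $H$-fixed vectors. Since $\Lambda^j\tau(R)$ is positive
definite, each trace is nonnegative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}
We use the area formula \cite[\S3.2]{F}: if $\Phi:M\to M'$ is a smooth map
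between manifolds of equal dimension with smooth positive densities, and
$f\geq0$ is Borel, then
$$
\int_Mf(x)\Jac\Phi(x)\,dx=\int_{M'}\sum_{\Phi(x)=y}f(x)\,dy .
$$

The graphs $g_X$ form an open set $\cU\subset\Gr$ of full measure. Applying
Gram--Schmidt to the columns of
$\left(\begin{smallmatrix}\Id&0\\X&\Id\end{smallmatrix}\right)$ gives a smooth
map $s:\cU\to\On$ with $s(g)g_0=g$. Applying it again gives a smooth
factorization $As(g)=t(g)R(g)$, with $t$ orthogonal and $R$ upper triangular.
Define maps $\cU\times H\to\On$ by
$$
\Psi(g,h)=s(g)h,\qquad \Phi(g,h)=s(g)\,h\,t(g)^{-1}.
$$
The map $\Psi$ is a diffeomorphism onto an open set of full measure and carries
$dg\,dh$ to $dU$, so $\Jac\Psi=1$. If $U=\Phi(g,h)$, then
\begin{equation}\label{eq:conj}
UA=s\,(hR)\,s^{-1},\qquad\text{and in particular}\quad UAg=g .
\end{equation}

We claim that
\begin{equation}\label{eq:jac}
\Jac\Phi=|\Delta|,\qquad\text{where}\quad
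\Delta(g,h)=\det\bigl(\Id-\tau(hR(g))\bigr).
\end{equation}
Differentiate along a curve in $\cU\times H$. Left and right translations
preserve $dU$, so we may use them to move the derivatives into the space of
skew-symmetric matrices:
\begin{align*}
s^{-1}\dot\Psi\,h^{-1}&=s^{-1}\dot s+\dot hh^{-1},\\
s^{-1}\dot\Phi\,t\,h^{-1}&=s^{-1}\dot s+\dot hh^{-1}-h(t^{-1}\dot t)h^{-1}.
\end{align*}
These two linear maps agree on the directions tangent to $H$, and send them
onto the block diagonal skew-symmetric matrices. Modulo that subspace, a
skew-symmetric matrix is determined by its lower left block. Let $X$ be this
block for $s^{-1}\dot s$. Differentiating $As=tR$ gives
$$
t^{-1}\dot t=R(s^{-1}\dot s)R^{-1}-\dot RR^{-1},
$$
whose lower left block is $\tau(R)X$. The lower left blocks of the two
derivatives are therefore $X$ and $(\Id-\tau(hR))X$. Hence
$\Jac\Phi=|\Delta|\Jac\Psi$, which is \eqref{eq:jac}.

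Next, each $U$ has at most $N$ preimages $(g,h)$ with $\Delta\neq0$. Indeed, by
\eqref{eq:conj} the eigenvalues of $\tau(hR)$ are the ratios $\beta/\alpha$,
where $\alpha$ is an eigenvalue of $UA$ on $g$ and $\beta$ is an eigenvalue on
$\R^n/g$. If $\Delta\neq0$, these two spectra are disjoint. Then
$g=\ker q(UA)$, where $q$ is the characteristic polynomial of $UA$ on $g$. The
characteristic polynomial of $UA$ has at most $N$ monic divisors $q$ of degree
$k$, and $U$ and $g$ determine $h$.

The area formula on $\{\Delta\neq0\}$, then \eqref{eq:inv}, and then Lemma
\ref{lem:pos} now give
\begin{align*}
N\int_{\On}\log^+\rho_k(UA)\,dU
&\geq\int_{\cU}\int_H\log^+\rho_k\bigl(\Phi(g,h)A\bigr)\,|\Delta(g,h)|\,dh\,dg\\
&\geq\int_{\cU}\log^+\delta(A,g)\int_H\Delta(g,h)\,dh\,dg\\
&\geq\int_{\Gr}\log^+\delta(A,g)\,dg .
\end{align*}
This proves Theorem \ref{thm:explicit}.\qed

\begin{rem}
The only property of $\rho_k$ used here is \eqref{eq:inv}. So
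$\log^+\rho_k(UA)$ may be replaced by the supremum of $\log^+\delta(A,g)$ over
the planes fixed by $UA$, taken to be $0$ if there are none. This is the form
of the inequality in \cite[Theorem 2]{ACSS}.
\end{rem}

\subsection{Examples}
The first example explains the choice of $J$ in Section \ref{sec:fixed}. The
second shows that for the top exponent the constant need not depend on $n$.

\subsubsection*{The case $n=2$, $k=1$}
Let $A=\diag(a,a^{-1})$ with $a>1$, and put $b=(a+a^{-1})/2$. Then
$L(A)=\log b>0$. If $U$ is the rotation by $\theta$, then $UA$ has determinant
$1$ and trace $2b\cos\theta$, so $\log\rho_1(UA)=0<L(A)$ whenever
$|\cos\theta|\leq1/b$. Letting $a\to1$ shows that no neighborhood of the
identity could serve as $\Omega$.

\subsubsection*{The case $n\geq2$, $k=1$}
Keeping the sign of $\Delta$ improves the constant $1/n$ to $1/2$. Put
$\phi(g)=\log^+\delta(A,g)$. By Lemma \ref{lem:pos} and the area formula,
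applied on $\{\Delta>0\}$ and on $\{\Delta<0\}$,
$$
\int\phi\,dg\leq\iint\phi\,\Delta\,dh\,dg
=\int_{\On}\ \sum_{\Phi(g,h)=U}\phi(g)\sgn\Delta(g,h)\,dU .
$$
Every line $g\in\cU$ fixed by $UA$ occurs once in the sum, with $h=s^{-1}Ut$.
The critical values of $\Phi$ form a null set, by Sard's theorem. So do the $U$
for which $UA$ fixes a line outside $\cU$, since they lie in the images of null
sets under the analogues of $\Phi$ for the other coordinate charts.

For all remaining $U$, the real eigenvalues $\lambda_i$ of $UA$ are simple.
Each contributes $\log^+|\lambda_i|$ to the sum, with the sign of
$\prod_{j\neq i}(1-\lambda_j/\lambda_i)$. Conjugate pairs do not affect this
sign, and a real factor is negative exactly when $\lambda_j/\lambda_i>1$. So
the positive eigenvalues, in decreasing order, contribute an alternating sum
whose terms do not increase in size. This sum is at most its first term, hence
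at most $\log^+\rho_1(UA)$. The same holds for the negative eigenvalues,
ordered by decreasing modulus. Thus
$\int\phi\,dg\leq2\int\log^+\rho_1(UA)\,dU$, and as in \eqref{eq:end} we
obtain
$$
\int_{\gln}\log^+|\lambda_1(A)|\,d\mu(A)\geq\tfrac12\,r_1^+ .
$$

\end{document}
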